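\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Improved singular Adams inequalities and their extremals
in dimension four: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subset\RR^4$ be a smooth bounded domain with $0\in\Omega$, and let
$0<\beta<4$. Wang and Zhu recently proved that
\[
\sup_{u\in H_0^2(\Omega),\ \|\Delta u\|_2=1}\int_\Omega
\frac{e^{32\pi^2(1-\frac\beta4)u^2(1+\alpha\|u\|_2^2)}}{|x|^\beta}\,dx
\]
is finite when $\alpha\ge0$ lies below the first Dirichlet eigenvalue of
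$\Delta^2$, and is attained when $\alpha$ is small. They also allowed polynomials
in place of the factor $1+\alpha\|u\|_2^2$. We give a short, self-contained proof
of their theorems in full, and obtain extremals for some further polynomials.
Finiteness follows by summing a subcritical estimate over annuli. Concentration
is excluded by dilating a probability measure and applying Jensen's inequality.
No limiting profile, classification theorem or capacity estimate is needed, and
the concentration level is never computed.
\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\RR^n$ be a bounded domain and $1\le m<n$. The space
$W_0^{m,n/m}(\Omega)$ is the borderline case of Sobolev's theorem: its elements
belong to every $L^p(\Omega)$ with $p<\infty$, yet they may be unbounded. The
natural embedding is then of exponential type.

\subsection{Extremals for the Trudinger--Moser and Adams inequalities}

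For $m=1$ this embedding is Trudinger's \cite{Tr}, and its best constant was found
by Moser \cite{Mo}. Adams \cite{Ad} found the best constant for every $m$. When
$n=4$ and $m=2$, he showed that $\int_\Omega e^{32\pi^2u^2}dx$ is bounded on
$\{u\in H_0^2(\Omega):\|\Delta u\|_2\le1\}$. First order extremals were obtained
by Carleson and Chang \cite{CC} on balls, and by Flucher \cite{Fl} and Lin
\cite{Lin} on general domains. Li and Sun \cite{LS} have recently treated balls by
a duality method.

Adimurthi and Druet \cite{AD} strengthened the planar inequality by a factor
$1+\alpha\|u\|_2^2$ in the exponent, and Tintarev \cite{Ti} moved such lower order
terms into the norm. Higher order versions and their extremals were studied by Lu
and Yang \cite{LY}, Nguyen \cite{Ng}, and DelaTorre and Mancini \cite{DM}, all by
blow-up analysis.

\subsection{The singular inequalities and their extremals}

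The weight $|x|^{-\beta}$ multiplies the best constant by $1-\beta/n$. This was
shown by Adimurthi and Sandeep \cite{AS} for $m=1$, and by Lam and Lu \cite{LL} in
higher order. For extremals in the plane, see Csat\'o and Roy \cite{CR} and Yang
and Zhu \cite{YZ}.

The case $n=4$, $m=2$ was settled by Wang and Zhu \cite{WZ}. They blow up the
Euler--Lagrange equations of subcritical maximizers, using Lorentz space and
pointwise gradient estimates, biharmonic truncations, a capacity estimate, and the
classification of the solutions of a singular fourth order Liouville equation. Our
purpose is to prove their results without these tools.

\subsection{Main results}

From now on $\Omega\subset\RR^4$ is a smooth bounded domain, $0\in\Omega$ and
$0<\beta<4$. Let $\lambda=\lambda(\Omega)$ be the minimum of
$\|\Delta u\|_2^2/\|u\|_2^2$ on $H_0^2(\Omega)\setminus\{0\}$. For a real
polynomial $q(s)=1+a_1s+\dots+a_ks^k$, with $a_2=0$ if $k=1$, put
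\begin{equation}\label{S}
S=S_{\Omega,q,\beta}=\sup_{u\in H_0^2(\Omega),\ \|\Delta u\|_2=1}\int_\Omega
\frac{\exp\big(32\pi^2(1-\frac\beta4)u^2q(\|u\|_2^2)\big)}{|x|^\beta}\,dx .
\end{equation}
The following statements are those of \cite{WZ}, except for the case
$a_2\ge a_1^2$ of Theorem~\ref{thm3}, which our proof gives in addition.

\begin{theorem}\label{thm1}
We have $S<\infty$ whenever
\begin{equation}\label{hyp}
0\le a_1<\lambda,\qquad 0\le a_i\le\lambda a_{i-1}\quad(2\le i\le k).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
We have $S=\infty$ in each of the following cases:
\begin{enumerate}
\item[(i)] $a_1>\lambda$;
\item[(ii)] $a_1=\lambda$, and some first eigenfunction does not vanish at $0$;
\item[(iii)] $a_1=\lambda$, and $(1-\lambda s_0)q(s_0)>1$ for some
$s_0\in(0,1/\lambda)$. Such an $s_0$ exists if $a_2>\lambda^2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm3}
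There is $\eps_0=\eps_0(\Omega,\beta,k)\in(0,\lambda)$ with the following
property. If \eqref{hyp} holds, and either $a_1\le\eps_0$ or $a_2\ge a_1^2$, then
$S$ is attained by a function
$u^*\in H_0^2(\Omega)\cap C^4_{\rm loc}(\Omega\setminus\{0\})$.
\end{theorem}

\begin{corollary}
For $q(s)=1+\alpha s$, the supremum \eqref{S} is finite if $0\le\alpha<\lambda$,
infinite if $\alpha>\lambda$, and attained if $\alpha\ge0$ is small.
\end{corollary}

The proof compares two functionals. With $\gamma=4-\beta$,
$d\mu=|x|^{-\beta}dx$ and a suitably normalized Hilbert norm, they are
\begin{equation}\label{JPhi}
J(w;E)=\int_Ee^{\gamma w^2}d\mu,\qquad
\Phi(z;E)=\int_Ee^{\gamma(2z-\|z\|^2)}d\mu .
\end{equation}
Since $\beta>0$, the problem is subcritical on each annulus
$e^{-j-1}\le|x|<e^{-j}$. As a result, the contribution of this annulus to $J$ has
Gaussian decay in the distance from a Moser-type function $g_j$ to the line
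$\RR w$. A line passes close to only a few of the $g_j$, and Theorem~\ref{thm1}
follows. The same estimate confines the concentrating part of a maximizing
sequence to an annulus of logarithmic width $2\ell$, with an error exponentially
small in $\ell$. On that annulus $J$ can be replaced by $\Phi$, whose supremum is
almost invariant under dilations of the annulus. We therefore move the annulus out
to radius $e^{-\ell}$. The rest of $\Omega$ then supplies a gain of order $1/\ell$,
which exceeds the errors and gives Theorem~\ref{thm3}.

Several ingredients have earlier sources. The norms are those of \cite{Ti,Ng}.
Lemma~\ref{local} combines Hedberg's estimate \cite{He} with the weak convergence
argument of Lions \cite{Li}. We pass from $\Phi$ to $J$ by the classical Gaussian
(Hubbard--Stratonovich) identity. Counting the scales at which the Cauchy--Schwarz
inequality is almost an equality goes back to \cite{Mo,Ad} and is also used in
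\cite{LS}. In the plane, Adimurthi and Tintarev \cite{AT} showed that compactness
fails only near Moser functions. Lemma~\ref{dilate} rests on the duality between
the Onofri and logarithmic Hardy--Littlewood--Sobolev inequalities \cite{Be,CL};
entropy duality is applied to Moser's one-dimensional problem in \cite{LS}.
Finally, the gain produced by the square of the Green function is familiar from the
test functions of \cite{LY,WZ}. Beyond elementary analysis, the proofs use only
Sobolev and Rellich embeddings, the $L^2$ maximal theorem and linear elliptic
regularity.

Section~\ref{sec2} fixes notation and proves Theorem~\ref{thm2}.
Theorem~\ref{thm1} is proved in Section~\ref{sec3}. Section~\ref{sec4} describes
maximizing sequences when there is no extremal, and Section~\ref{sec5} proves
Theorem~\ref{thm3}. The Appendix verifies the standard facts about the Green
function that we use.

\section{The sharpness of the condition on $a_1$}\label{sec2}

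Functions in $H=H_0^2(\Omega)$ are extended by zero, $B_r$ is the ball of radius
$r$ about $0$, and $v_B$ is the Lebesgue mean of $v$ over $B$. We use $\gamma$,
$\mu$, $J$ and $\Phi$ as in \eqref{JPhi}, and write $J(w)=J(w;\Omega)$. For
$0\le a\le\lambda$ set
\[
\langle u,v\rangle_{(a)}=\frac1{8\pi^2}\int_\Omega(\Delta u\Delta v-auv)\,dx,
\qquad \|u\|_{(a)}^2=\langle u,u\rangle_{(a)} .
\]
If $a<\lambda$, this is an equivalent Hilbert norm on $H$. We omit the index when
$a$ is fixed, and constants may then depend on $a$. Put
\begin{equation}\label{F}
F_a(s)=(1-as)q(s)=1+(a_1-a)s+(a_2-aa_1)s^2+O(s^3).
\end{equation}
For $z\in H\setminus\{0\}$ let $s(z)=\|z\|_2^2/\|\Delta z\|_2^2\in(0,1/\lambda]$.
If $q(s(z))>0$, define
\[
\hat z=\sqrt{8\pi^2q(s(z))}\,\frac{z}{\|\Delta z\|_2}.
\]
The integral in \eqref{S} at $u=z/\|\Delta z\|_2$ is then $J(\hat z)$. Moreover,
whenever $\|z\|_{(a)}\ne0$,
\begin{equation}\label{hat}
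\hat z^2=F_a(s(z))\frac{z^2}{\|z\|_{(a)}^2},\qquad
\|\hat z\|_{(a)}^2=F_a(s(z)).
\end{equation}

Fix $r_0>0$ with $\overline{B_{2r_0}}\subset\Omega$. The following lemma is proved
in the Appendix.

\begin{lemma}\label{green}
Let $0\le a<\lambda$. There is a kernel $G(x,y)=-\log|x-y|+h(x,y)$, with $h$
Lipschitz on $\overline\Omega\times\overline{B_{r_0}}$, which has the following
property. If $\nu$ is a probability measure on $B_r$, $r\le r_0$, with an $L^2$
density, then $G\nu=\int G(\cdot,y)\,d\nu(y)$ belongs to $H$, and
\[
\langle G\nu,u\rangle=\int u\,d\nu\quad(u\in H),\qquad
\|G\nu-G(\cdot,0)\|_2\le Cr .
\]
Also, $\|G(\cdot,0)\|_2$ is bounded uniformly for $0\le a\le\lambda/2$.
\end{lemma}

Choose an integer $T\ge1$ with $e^{-T}\le r_0$. For integers $j\ge T$ write
\[
B^j=B_{e^{-j}},\qquad A_j=B^j\setminus B^{j+1},\qquad m_j(u)=u_{B^j}.
\]
Let $g_j=G\nu_j$, where $\nu_j$ is the uniform probability measure on $B^j$, so
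that $\langle g_j,u\rangle=m_j(u)$. The mean of $\log|x-y|$ over $y\in B_1$ is
$\log^+|x|+O(1)$. By scaling, we obtain the first of the uniform estimates
\begin{equation}\label{g}
g_j(x)=\min\Big\{j,\log\frac1{|x|}\Big\}+O(1),\qquad
\langle g_i,g_j\rangle=\min\{i,j\}+O(1),\qquad \|g_j\|_2\le C,
\end{equation}
and the other two follow from it by integration.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take the functions $g_j$ for $a=0$. Let $\phi$ be a first eigenfunction with
$\lambda\|\phi\|_2^2=8\pi^2$, and let $z=g_j+\xi\phi$, where
$0\le\xi=O(\sqrt j)$ and $j\to\infty$. Since
$\langle\phi,\cdot\rangle_{(\lambda)}=0$ and $\phi$ is smooth, \eqref{g} gives
$\|z\|_{(\lambda)}^2=j+O(1)$, as well as
\[
z=j+\xi\phi(0)+O(1)\ \text{ on }B^j,\qquad
\lambda s(z)=\frac{(\xi+O(1))^2}{j+O(1)+(\xi+O(1))^2}.
\]
As $\mu(B^j)=2\pi^2e^{-\gamma j}/\gamma$, it suffices to make
$\hat z^2-j\to\infty$ uniformly on $B^j$.

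Suppose that $F_\lambda(s_0)>1$ for some $s_0\in(0,1/\lambda)$. By \eqref{F}, this
holds if $a_1>\lambda$, or if $a_1=\lambda$ and $a_2>\lambda^2$. Choose
$\xi^2=j\lambda s_0/(1-\lambda s_0)$. Then $s(z)\to s_0$, and \eqref{hat} gives
$\hat z^2=(F_\lambda(s_0)+o(1))j$ on $B^j$. This proves (i) and (iii).

In case (ii), take $\phi(0)>0$ and $\xi=j^{1/4}$. Then $s(z)=O(j^{-1/2})$ and
$F_\lambda(s(z))=1+O(1/j)$. Hence $\hat z^2=j+2\phi(0)j^{1/4}+O(1)$ on $B^j$.
\end{proof}

\section{Subcritical estimates and the singular Adams inequality}\label{sec3}

In this section $a\in[0,\lambda)$ is fixed. In our normalization Adams' constant
$32\pi^2$ becomes $4$. We need only exponents strictly below it.

\begin{lemma}\label{local}
Let $0<b<4$. There are $r_1,C>0$ such that, for every ball $B\subset\RR^4$ of
radius at most $r_1$ and every $v\in H$ with $\|v\|\le1$,
\[
\frac1{|B|}\int_Be^{b(v-v_B)^2}dx\le C .
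\]
\end{lemma}

\begin{proof}
Fix $\kappa\in(1,4/b)$, and let $2B$ be the concentric ball of twice the radius.
If $r_1$ is small, then $\int_{2B}|\Delta v|^2dx\le8\pi^2\kappa$. Otherwise this
would fail for some $v_n\rightharpoonup v$ with $\|v_n\|\le1$, on balls whose radii
tend to zero. But the integral of $|\Delta v|^2$ over these balls tends to zero,
and Rellich's theorem gives
\[
\|\Delta(v_n-v)\|_2^2=8\pi^2\|v_n-v\|^2+o(1)
=8\pi^2(\|v_n\|^2-\|v\|^2)+o(1)\le8\pi^2+o(1),
\]
a contradiction.

Translations and dilations preserve $\|\Delta v\|_2$. We may therefore assume that
$B=B_1$ and $v=\Gamma*f$, where $\Gamma(x)=(4\pi^2|x|^2)^{-1}$, the function
$f=-\Delta v$ has $\|f\|_2\le C$, and $f_1=f\chi_{B_2}$ has
$\|f_1\|_2^2\le8\pi^2\kappa$. By the Cauchy--Schwarz inequality, the gradient of
$\Gamma*(f-f_1)$ is bounded on $B_1$. The mean of $\Gamma*f_1$ over $B_1$ is also
bounded. Thus $|v-v_B|\le C+\Gamma*|f_1|$ on $B_1$.

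Split this convolution at distance $\eps\le1$, and note that
$\int_{\eps<|y|<3}\Gamma^2dy=\frac1{8\pi^2}\log\frac3\eps$. With $\mathcal M$ the
Hardy--Littlewood maximal operator, we get
\[
|v(x)-v_B|\le C+C\eps^2\mathcal Mf_1(x)+\big(\kappa\log(3/\eps)\big)^{1/2},
\qquad x\in B_1 .
\]
Take $\eps^{-2}=1+\mathcal Mf_1(x)$. Since $b\kappa<4$, it follows that
$e^{b(v-v_B)^2}\le C(1+\mathcal Mf_1)^2$ on $B_1$. The boundedness of $\mathcal M$
on $L^2$ finishes the proof.
\end{proof}

Covering $\Omega$ by finitely many small balls, we see that
$\int_\Omega e^{bv^2}dx$ is bounded on $\{\|v\|\le1\}$ for every $b<4$. Since
$\gamma<4$, Vitali's theorem shows that, for each $r>0$,
\begin{equation}\label{away}
J(\,\cdot\,;\Omega\setminus B_r)\ \text{ is bounded and weakly sequentially
continuous on }\{\|v\|\le1\}.
\end{equation}
Also $e^{pv^2}\in L^1(\Omega)$ for all $v\in H$ and $p>0$, because $v$ is the sum
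of a function in $C_c^\infty(\Omega)$ and a function of small norm.

Now fix $b\in(\gamma,4)$, put $\delta=\gamma(1-\gamma/b)>0$, and enlarge $T$ so
that $e^{-T}\le r_1$. For $\|w\|\le1$ define
\[
D_j(w)=\|g_j\|^2-m_j(w)^2\ge0 .
\]
Expanding the square gives
\begin{equation}\label{square}
\|cw-g_j\|^2+c^2(1-\|w\|^2)=(c-m_j(w))^2+D_j(w),\qquad c\in\RR .
\end{equation}
In particular, $\|m_j(w)w-g_j\|^2\le D_j(w)$.

\begin{lemma}\label{annulus}
For $j\ge T$, $z\in H$ and $\|w\|\le1$,
\[
\Phi(z;A_j)\le Ce^{-\delta\|z-g_j\|^2},\qquad J(w;A_j)\le Ce^{-\delta D_j(w)} .
\]
\end{lemma}

\begin{proof}
Write $z=g_j+tv$ with $t\ge0$ and $\|v\|=1$. On $B^j$, by \eqref{g},
\begin{align*}
\gamma(2z-\|z\|^2)
&=\gamma(2g_j-\|g_j\|^2)+2\gamma t(v-m_j(v))-\gamma t^2\\
&\le\gamma j+C+b(v-m_j(v))^2-\delta t^2 .
\end{align*}
Since $e^{\gamma j}|x|^{-\beta}\le C/|B^j|$ on $A_j$, Lemma~\ref{local} gives the
first estimate. For the second, use the identity
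$e^{\gamma w^2}=\sqrt{\gamma/\pi}\int_\RR e^{\gamma(2cw-c^2)}dc$. By the first
estimate, \eqref{square} and $\delta<\gamma$,
\[
J(w;A_j)=\sqrt{\frac\gamma\pi}\int_\RR\Phi(cw;A_j)\,e^{-\gamma c^2(1-\|w\|^2)}dc
\le Ce^{-\delta D_j(w)}\int_\RR e^{-\delta(c-m_j(w))^2}dc . \qedhere
\]
\end{proof}

The next lemma shows that $D_j(w)$ cannot be small at two distant scales.

\begin{lemma}\label{separate}
If $\|w\|\le1$ and $T\le i<j$, then
$\min\{i,j-i\}\le C\big(1+D_i(w)+D_j(w)\big)$.
\end{lemma}

\begin{proof}
We omit the argument $w$. Note that $m_i^2+m_j^2\le Cj$. The vector
\[
X=m_jg_i-m_ig_j=m_j(g_i-m_iw)-m_i(g_j-m_jw)
\]
therefore satisfies $\|X\|^2\le Cj(D_i+D_j)$. On the other hand, \eqref{g} gives
\[
\|X\|^2=i(m_j-m_i)^2+(j-i)m_i^2+O(j),\qquad m_i^2=i-D_i+O(1).
\]
Hence $i(j-i)\le Cj(1+D_i+D_j)$. Finally, $i(j-i)\ge\frac j2\min\{i,j-i\}$.
\end{proof}

\begin{proposition}\label{sum}
For $\|w\|\le1$ and every nonempty set $I$ of integers $j\ge T$,
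\[
\sum_{j\in I}J(w;A_j)\le C\exp\Big(-\frac\delta2\inf_{j\in I}D_j(w)\Big).
\]
\end{proposition}

\begin{proof}
Let $L\ge1$. By Lemma~\ref{separate}, those indices $j$ with $D_j(w)\le L$ that
exceed $CL$ lie within distance $CL$ of each other. So there are $O(L)$ indices
with $D_j(w)\le L$, and
\[
\sum_{j\ge T}e^{-\delta D_j(w)/2}\le C\sum_{L=1}^\infty Le^{-\delta(L-1)/2}\le C .
\]
Now apply Lemma~\ref{annulus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By \eqref{hyp}, $a_i\le a_1\lambda^{i-1}<\lambda^i$. Thus
$a_*:=\max_ia_i^{1/i}<\lambda$, and $q(s)\le(1-a_*s)^{-1}$ on $[0,1/\lambda]$. By
\eqref{hat},
\begin{equation}\label{ball}
\|\hat z\|_{(a_*)}\le1\qquad\text{for all }z\in H\setminus\{0\}.
\end{equation}
Proposition~\ref{sum} and \eqref{away}, with $a=a_*$, show that $J$ is bounded on
this unit ball.
\end{proof}

\section{Asymptotic behavior of maximizing sequences}\label{sec4}

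From now on we assume \eqref{hyp}. Put
\[
\Lambda=S-\mu(\Omega)\in(0,\infty),\qquad
R(j,\ell)=B^{j-\ell}\setminus B^{j+\ell}.
\]

\begin{proposition}\label{conc}
Suppose that $S$ is not attained. There are $C>0$ and $\sigma\in(0,1)$ such that,
for every large integer $\ell$, some integer $j\ge2\ell$ and some $z\in H$ satisfy
\[
\int_{R(j,\ell)}\exp\big(\gamma(2z-\|z\|_{(a_1)}^2)\big)\,d\mu
\ge\Lambda-Ce^{-\sigma\ell}.
\]
\end{proposition}

\begin{proof}
We use Section~\ref{sec3} with $a=a_*$. Let $u_n\rightharpoonup u$ be a maximizing
sequence for \eqref{S}, and let $w_n=\hat u_n$. Then $J(w_n)\to S$,
$\|w_n\|\le1$ by \eqref{ball}, and
$w_n\rightharpoonup w=\sqrt{8\pi^2q(\|u\|_2^2)}\,u$.

\smallskip\noindent\emph{Step 1: the scale of concentration.}
If $u=0$, then $J(w)=\mu(\Omega)<S$. If $u\ne0$, then $|w|\le|\hat u|$, because
$\|\Delta u\|_2\le1$ and $q$ is nondecreasing on $[0,\infty)$. As $S$ is not
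attained, again $J(w)<S$. By \eqref{away}, for every $\ell\ge T$,
\[
\liminf_{n\to\infty}J(w_n;B^\ell)\ge S-J(w)>0 .
\]
Proposition~\ref{sum} then gives $\inf_{j\ge\ell}D_j(w_n)\le C$ for large $n$,
with $C$ independent of $\ell$. So, along a subsequence, there are $j_n\to\infty$
with $D_{j_n}(w_n)\le C$. Put $c_n=m_{j_n}(w_n)$ and $v_n=c_nw_n-g_{j_n}$. By
\eqref{g} and \eqref{square},
\begin{equation}\label{cn}
c_n^2=j_n+O(1),\qquad \|v_n\|\le C,\qquad \|c_nw_n\|_2\le C .
\end{equation}
In particular $w=0$ and $\|u_n\|_2^2=O(c_n^{-2})$. Since
$F_{a_1}(s)=1+O(s^2)$, \eqref{hat} yields
\begin{equation}\label{norm}
\|c_nw_n\|_{(a_1)}^2=c_n^2+o(1).
\end{equation}

\noindent\emph{Step 2: the other scales.}
Fix $\ell\ge T$, take $n$ so large that $j_n\ge2\ell$, and put $E_n=R(j_n,\ell)$.
Apart from the origin, $B^\ell\setminus E_n$ consists of annuli $A_j$ with
$j\ge\ell$ and $|j-j_n|\ge\ell$. For these $j$, Lemma~\ref{separate} gives
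$D_j(w_n)\ge\ell/C-C$. By Proposition~\ref{sum},
$J(w_n;B^\ell\setminus E_n)\le Ce^{-\sigma\ell}$, with $C$ and $\sigma\in(0,1)$
independent of $\ell$ and $n$. Also
$J(w_n;\Omega\setminus B^\ell)\to\mu(\Omega\setminus B^\ell)$ by \eqref{away}.
Hence
\begin{equation}\label{mass}
\liminf_{n\to\infty}J(w_n;E_n)\ge\Lambda-Ce^{-\sigma\ell}.
\end{equation}

\noindent\emph{Step 3: linearizing the exponent.}
Keep $\ell$ fixed, and let
\[
W_n=c_nw_n-c_n^2=\big(g_{j_n}-m_{j_n}(g_{j_n})\big)+\big(v_n-m_{j_n}(v_n)\big).
\]
By \eqref{g}, the first bracket is $O(\ell)$ on $B^{j_n-\ell}$, and
\[
|m_{j_n}(v_n)-m_{j_n-\ell}(v_n)|\le\|g_{j_n}-g_{j_n-\ell}\|\,\|v_n\|\le C\sqrt\ell .
\]
Lemma~\ref{local} and \eqref{cn} therefore give an $\eta>0$ such that the mean of
$e^{\eta W_n^2}$ over $B^{j_n-\ell}$ is at most $C_\ell$. Once
$\gamma/c_n^2\le\eta/2$, we have
\[
0\le e^{\gamma w_n^2}-e^{\gamma(2c_nw_n-c_n^2)}
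=e^{\gamma c_n^2+2\gamma W_n}\big(e^{\gamma W_n^2/c_n^2}-1\big)
\le\frac C{c_n^2}\,e^{\gamma c_n^2}e^{\eta W_n^2}.
\]
On $E_n$, \eqref{cn} gives
$e^{\gamma c_n^2}|x|^{-\beta}\le C_\ell/|B^{j_n-\ell}|$. Consequently
\[
\int_{E_n}e^{\gamma(2c_nw_n-c_n^2)}d\mu\ge J(w_n;E_n)-C_\ell c_n^{-2}.
\]
By \eqref{norm} and \eqref{mass}, we may take $j=j_n$ and $z=c_nw_n$ with $n$
large.
\end{proof}

\section{Existence of extremals}\label{sec5}

In this section the norm, $G$, $g_j$ and $\Phi$ are those for $a=a_1$. We first
show that $\Phi$ can be carried from one scale to another at almost no cost.

\begin{lemma}\label{dilate}
Let $E$ be an annulus about $0$ with positive inner radius. Suppose that $\rho>0$
and $E\cup\rho E\subset B_r$, where $r\le r_0$. For each $z\in H$ there is a
probability measure $\nu'$ on $\rho E$, with an $L^2$ density, such that
\[
\Phi(G\nu';\rho E)\ge e^{-Cr}\,\Phi(z;E).
\]
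The constant $C$ does not depend on $E$, $\rho$, $r$ or $z$.
\end{lemma}

\begin{proof}
Let $d\nu=\Phi(z;E)^{-1}e^{\gamma(2z-\|z\|^2)}\chi_E\,d\mu$. This is a probability
measure with an $L^2$ density. Let $\nu'$ be its image under $x\mapsto\rho x$, and
put $z'=G\nu'$. A change of variables gives
\[
\frac{\Phi(z';\rho E)}{\Phi(z;E)}
=\int\exp\Big(\gamma\big(\log\rho+2z'(\rho x)-\|z'\|^2-2z(x)+\|z\|^2\big)\Big)\,d\nu(x).
\]
Here $\int z'(\rho x)\,d\nu=\|z'\|^2$, and
$2\int z\,d\nu-\|z\|^2=2\langle G\nu,z\rangle-\|z\|^2\le\|G\nu\|^2$. By Jensen's
inequality and Lemma~\ref{green},
\begin{align*}
\frac1\gamma\log\frac{\Phi(z';\rho E)}{\Phi(z;E)}
&\ge\log\rho+\|G\nu'\|^2-\|G\nu\|^2\\
&=\iint\big(\log\rho+G(\rho x,\rho y)-G(x,y)\big)\,d\nu(x)\,d\nu(y)\\
&=\iint\big(h(\rho x,\rho y)-h(x,y)\big)\,d\nu(x)\,d\nu(y)\ge-Cr. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
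Suppose that $S$ is not attained, and put
\[
\theta=a_1^2-a_2,\qquad K=\frac{\|G(\cdot,0)\|_2^2}{8\pi^2}>0,\qquad
R_\ell=R(2\ell,\ell)=B^\ell\setminus B^{3\ell}.
\]
The annulus in Proposition~\ref{conc} is a dilate of $R_\ell$, and both lie in
$B^\ell$. Lemmas~\ref{dilate} and~\ref{green} thus provide $z_\ell\in H$ with
\begin{equation}\label{test}
\Phi(z_\ell;R_\ell)\ge\Lambda-Ce^{-\sigma\ell},\qquad
z_\ell\to G(\cdot,0)\ \text{ in }L^2(\Omega)\ \text{ as }\ell\to\infty .
\end{equation}
We use $\hat z_\ell$ as a test function. For large $\ell$, \eqref{test} and
Lemma~\ref{annulus} give
\[
\frac\Lambda2\le C\sum_{j=\ell}^{3\ell-1}e^{-\delta\|z_\ell-g_j\|^2},
\]
so $\|z_\ell-g_j\|^2\le C\log\ell$ for some $j\in[\ell,3\ell)$. By \eqref{g},
$N:=\|z_\ell\|^2$ lies between $\ell/2$ and $4\ell$. In particular, both
$e^{-\sigma\ell}$ and $\mu(R_\ell)$ are $o(1/N)$.

Next, $s(z_\ell)=\|z_\ell\|_2^2/(8\pi^2N+a_1\|z_\ell\|_2^2)=(K+o(1))/N$, and
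$F_{a_1}(s)=1-\theta s^2+O(s^3)$. Hence \eqref{hat} reads
\[
\hat z_\ell^2=\frac{z_\ell^2}{M},\qquad
M:=\frac N{F_{a_1}(s(z_\ell))}=N+\frac{\theta K^2+o(1)}N .
\]
On $R_\ell$ we use $z_\ell^2/M\ge2z_\ell-M$ and \eqref{test} to get
\[
J(\hat z_\ell;R_\ell)\ge e^{\gamma(N-M)}\Phi(z_\ell;R_\ell)
\ge\Lambda-\frac\gamma N\big(\theta K^2\Lambda+o(1)\big).
\]
On the complement, $e^t\ge1+t$ and Fatou's lemma give
\[
J(\hat z_\ell;\Omega\setminus R_\ell)\ge\mu(\Omega)
+\frac\gamma N\Big(\int_\Omega G(x,0)^2d\mu+o(1)\Big).
\]
The two left sides add up to at most $S=\mu(\Omega)+\Lambda$. Therefore
\[
\int_\Omega G(x,0)^2d\mu\le\theta K^2\Lambda .
\]
With $d=\sup_\Omega|x|$, the integral is at least $8\pi^2Kd^{-\beta}$, and so
\begin{equation}\label{final}
8\pi^2\le(a_1^2-a_2)\,d^\beta K\Lambda .
\end{equation}

This is impossible if $a_2\ge a_1^2$. If $a_1\le\lambda/2$, then $K\le C(\Omega)$
by Lemma~\ref{green}. In that case also $q\le q_0$ on $[0,\infty)$, where
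$q_0(s)=1+\frac12\sum_{i=1}^k(\lambda s)^i$, so
$\Lambda\le S_{\Omega,q_0,\beta}<\infty$ by Theorem~\ref{thm1}. Thus \eqref{final}
fails whenever $a_1\le\eps_0$, for a suitable
$\eps_0=\eps_0(\Omega,\beta,k)\in(0,\lambda/2]$. In both cases $S$ is attained by
some $u^*$.

It remains to check regularity. Since $e^{p(u^*)^2}\in L^1(\Omega)$ for all $p$,
we may differentiate $z\mapsto J(\hat z)$ at $u^*$ in directions from
$C_c^\infty(\Omega)$. This gives
\[
\Delta^2u^*=\xi_1|x|^{-\beta}u^*e^{\xi_2(u^*)^2}+\xi_3u^*
\]
in the weak sense, with constants $\xi_1,\xi_2,\xi_3$. The right side belongs to
$L^p_{\rm loc}(\Omega\setminus\{0\})$ for every $p<\infty$, so
$u^*\in W^{4,p}_{\rm loc}(\Omega\setminus\{0\})$. The right side is then locally
H\"older continuous there, and the Schauder estimates give
$u^*\in C^4_{\rm loc}(\Omega\setminus\{0\})$.
\end{proof}

\section{Appendix: the Green function and the proof of Lemma~\ref{green}}

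We use the $L^2$ theory of the Dirichlet problem \cite[Chapter~2]{GGS}. For
$0\le a<\lambda$, $f\in L^2(\Omega)$ and $\psi\in H^4(\Omega)$, there is a unique
$h\in\psi+H$ with $(\Delta^2-a)h=f$, and
\[
\|h\|_{H^4}\le C(\|f\|_2+\|\psi\|_{H^4}).
\]
The constant is uniform for $a\le\lambda/2$, since the forms
$\langle\cdot,\cdot\rangle_{(a)}$ are then uniformly coercive.

\begin{proof}[Proof of Lemma~\ref{green}]
Let $\zeta$ be a smooth function equal to $0$ on $B_{2r_0}$ and to $1$ near
$\partial\Omega$. For $|y|\le r_0$, let $h(\cdot,y)$ be the solution for
$f=-a\log|\cdot-y|$ and $\psi=\zeta\log|\cdot-y|$. Since
$|x|^{-1}\in L^2_{\rm loc}(\RR^4)$, the map $y\mapsto\log|\cdot-y|$ is Lipschitz
into $L^2(\Omega)$. Hence $y\mapsto h(\cdot,y)$ is Lipschitz into
$H^4(\Omega)\subset C^1(\overline\Omega)$. It follows that $h$ is Lipschitz and
that $\|G(\cdot,y)-G(\cdot,0)\|_2\le C|y|$. Integration in $y$ gives the bound for
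$G\nu-G(\cdot,0)$. The uniform bound for $\|G(\cdot,0)\|_2$ is the case $y=0$ of
the $H^4$ estimate.

Finally, $\Delta^2(-\log|x|)=8\pi^2\delta_0$. So $G\nu$ belongs to $H^4(\Omega)$,
has zero Dirichlet data, and solves $(\Delta^2-a)G\nu=8\pi^2\nu$. Testing with
$u\in H$ gives $\langle G\nu,u\rangle=\int u\,d\nu$.
\end{proof}

\end{document}
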